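\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,mathrsfs}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\kz}{{\mathbb C}}
\newcommand{\gz}{{\mathbb Z}}
\newcommand{\TRd}{\mathrm{T}^*\rz^d}
\newcommand{\skl}{\mathrm{S}}
\newcommand{\scl}{\mathrm{S}^0_{\mathrm{cl}}}
\newcommand{\OS}{O_{\mathscr S}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\ran}{ran}
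\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{\bf A stationary trace inequality and\\ quantum ergodicity\\
for matrix valued operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the quantum ergodicity theorem of Bolte and Glaser
for matrix valued semiclassical pseudodifferential operators, in spectral
windows of width $O(\hbar)$. The quantum time evolution does not occur in it.
Instead we apply an elementary trace inequality to operators that raise the
energy by approximately a fixed multiple of $\hbar$. This yields both the
number of eigenvalues in the window and the absolute continuity of the
associated limit measures, from which quantum ergodicity follows. The growth
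condition originally imposed on the Hamiltonian turns out to be unnecessary.
\end{abstract}

\section*{Introduction}

When a classical system is ergodic, most eigenfunctions of its quantisation
spread evenly over the energy surface \cite{Shn74,Zel87,Col85,HelMarRob87}.
Bolte and Glaser \cite[Theorem~6.1]{BolGla02} extended this principle to
Hamiltonians $\cH$ on $L^2(\rz^d)\otimes\kz^n$ whose principal symbol has
several eigenvalues $\la_\nu$ of constant multiplicity. Each $\la_\nu$ comes
with a projector $\cP_\nu$ and with a skew-product flow on the product of its
level surface and a coadjoint orbit. If that flow is ergodic, almost all of
the projected eigenvectors $\cP_\nu\psi_j$ whose norms are not too small become
equidistributed. The eigenvalues are taken from a window
$[E-\hbar\omega,E+\hbar\omega]$, with $\omega>0$ arbitrary. The purpose of this
paper is to prove that theorem by simpler means.

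The original proof constructs the projectors to all orders in $\hbar$, proves
an Egorov theorem for block-diagonal observables, and transfers it to the
coadjoint orbit with a Stratonovich-Weyl calculus. It also needs a Szeg\"o
limit formula in the narrow window, which is derived from a Fourier integral
representation of the propagator, the method of stationary phase and a
Tauberian theorem. An Egorov theorem combined with a limit formula is also the
basis of the results for Pauli operators and vector bundles in
\cite{BolGla00,JakStr07}, and it remains the standard scheme \cite{Non26}.
Even for scalar operators, the proofs known to us of eigenvalue asymptotics on
the scale $\hbar$ under an aperiodicity condition go through the propagator
and a Tauberian argument, see \cite{DuiGui75,PetRob85,Ivr16,CanGal20}.

We use none of these tools. From semiclassical analysis we take only the first
two terms of the product formula, the basic norm and trace estimates, and the
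existence of Wigner measures. The central step is the following. On a tube of
classical trajectories, with time coordinate $t$, we quantise a cut-off version
of $\ue^{\ui\tau t}$. The resulting operator $U$ raises the energy by about
$\tau\hbar$. If $\Theta$ is a smoothed step function located at $E$, the trace
of $\Theta(\cH)[U,U^*]$ therefore counts the states in the tube that lie in a
window of width $\tau\hbar$. But the commutator already carries a factor
$\hbar$, so this trace can be evaluated with the leading term of Weyl's law,
without any remainder estimate. Short tubes show that limit measures of the
window have bounded densities, and long tubes give the exact asymptotics.
Ergodicity then forces a bounded invariant density to be constant.

Several ingredients have a history. That quantum ergodicity reflects the
extremality of an ergodic state was pointed out by Zelditch \cite{Zel96}.
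The transport of matrix valued Wigner measures is due to G\'erard, Markowich,
Mauser and Poupaud \cite{GerMarMauPou97}; for the underlying algebra see also
\cite{EmmWei96,Spo00}. The injectivity of covariant symbols can be found in
\cite{Sim80,FigGraVar90}. Helton \cite{Hel77} related non-periodic orbits to
operators that shift the energy, in order to study differences of eigenvalues.
Harrell and Stubbe \cite{HarStu09} derived eigenvalue bounds from trace
identities for commutators with non-selfadjoint operators. The reduction of the
trace of a commutator to a surface integral is familiar as the Schwinger term
in the bosonisation of Fermi surfaces \cite{Hal05}. What we believe to be new
is the derivation, in section~\ref{sec:trace}, of the sharp local asymptotics
from a single stationary inequality.

The main result is Theorem~\ref{thm:QE}. It does not require the growth
condition (3.9) of \cite{BolGla02}, which serves the Egorov theorem; the latter
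is bypassed here and not reproved. One hypothesis calls for a comment. In
section~5 of \cite{BolGla02} the periodic points of every eigenvalue function
are assumed to form a null set. This is not repeated in the statement of their
Theorem~6.1, but it enters the proof through their Proposition~5.1 and their
estimate (5.14). We state it explicitly where it is used, and we show in the
appendix that the theorem is false without it. The appendix plays no part in
the proof.

\section{Background and assumptions}
\label{sec:background}

We write $z=(x,\xi)\in\TRd$ and denote the Weyl quantisation of an $n\times n$
matrix valued symbol $a$ by $\op[a]$. For an order function $m$, the class
$\skl(m)$ consists of the symbols all of whose derivatives are $O(m)$,
uniformly in $\hbar$. Those with an expansion $a\sim a_0+\hbar a_1+\cdots$ form
$\scl(m)$. By $\sD$ we mean the smooth, compactly supported,
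$\hbar$-independent symbols, and
$\{a,b\}=\partial_\xi a\,\partial_x b-\partial_x a\,\partial_\xi b$. Error
terms refer to the operator norm, except that $\OS(\hbar^k)$ stands for
$\hbar^k\op[r]$ with $r$ bounded in the Schwartz class. The following facts
are standard, see \cite{DimSjo99,Zwo12} and, for the third one,
\cite{LioPau93,GerMarMauPou97}.
\begin{itemize}
\item[(C1)] For $a\in\skl(m_1)$ and $b\in\skl(m_2)$ one has
 $\op[a]\op[b]=\op[ab+\frac{\hbar}{2\ui}\{a,b\}+\hbar^2r]$ with
 $r\in\skl(m_1m_2)$. If $a$ or $b$ is bounded in the Schwartz class, so is $r$.
\item[(C2)] Symbols in $\skl(1)$ yield uniformly bounded operators. If $a$ is
 bounded in the Schwartz class, then $\op[a]$ has trace norm $O(\hbar^{-d})$
 and $\Tr\op[a]=(2\pi\hbar)^{-d}\int\tr a\,\ud z$.
\item[(C3)] Let $\Gamma_\hbar\ge0$ have bounded traces along a sequence
 $\hbar\to0$. Then there are a subsequence and a finite measure $W$ with values
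 in the non-negative matrices such that
 $\Tr(\Gamma_\hbar\op[a])\to\int\tr(a\,\ud W)$ for all $a\in\sD$.
\end{itemize}

We fix an energy $E$ and a Hamiltonian $\cH=\op[H]$, with
$H\sim H_0+\hbar H_1+\cdots$, subject to the following assumptions. They are
numbered as in \cite{BolGla02}, and $m\ge1$.
\begin{itemize}
\item[(H0)] The distinct eigenvalues $\la_1,\dots,\la_l$ of $H_0$ have constant
 multiplicities $k_1,\dots,k_l$, and $|\la_\mu-\la_\nu|\ge Cm$ for
 $\mu\ne\nu$ outside a compact set.
\item[(H1)] The symbol $H$ is hermitian and belongs to $\scl(m)$.
\item[(H2)] $\|(H_0+\ui)^{-1}\|\le C/m$.
\item[(H3)] For some $\ve>0$ each set $\la_\nu^{-1}([E-\ve,E+\ve])$ is compact.
\item[(H4)] This set contains no critical point of $\la_\nu$.
\item[(H5)] The surfaces $\Om_\nu:=\la_\nu^{-1}(E)$ are not all empty.
\end{itemize}
For small $\hbar$ the operator $\cH$ is then essentially selfadjoint
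\cite{DimSjo99}. By (H0) and the Riesz formula, the eigenprojections $P_\nu$ of
$H_0$ lie in $\skl(1)$. The $\Om_\nu$ are pairwise disjoint compact
hypersurfaces. Each carries the Liouville measure
$L_\nu=\delta(\la_\nu-E)\,\ud z$, of total mass $\vol\Om_\nu$, which is
preserved by the Hamiltonian flow $\Phi^t_\nu$ of $\la_\nu$. One further
condition is imposed only where we say so:
\begin{itemize}
\item[(H6$_\nu$)] The periodic points of $\Phi^t_\nu$ in $\Om_\nu$ form an
 $L_\nu$-null set.
\end{itemize}

Choose a scalar $\chi\in C_0^\infty(\TRd)$ that equals one near the sets in
(H3). Then (H2) implies $q_\infty:=(1-\chi)(H_0-E)^{-1}\in\skl(1/m)$. Moreover,
(C1) and (C2) give
\begin{equation}
\label{eq:elliptic}
 \op[q(H_0-E)]=\op[q](\cH-E)+O(\hbar),\qquad q\in\skl(1/m).
\end{equation}
The only spectral information from which we start is the following.

\begin{lemma}
\label{lem:Weyl}
(i) For some $\ve_0>0$ the spectral subspace of $\cH$ belonging to
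$[E-\ve_0,E+\ve_0]$ has dimension $O(\hbar^{-d})$.

(ii) Let $\Theta$ be continuous on $\rz$, with limits $0$ at $-\infty$ and $1$
at $+\infty$. For $b\in\sD$,
\begin{equation*}
 \lim_{\hbar\to0}\,(2\pi\hbar)^d\,
 \Tr\Bigl(\Theta\Bigl(\frac{\cH-E}{\hbar}\Bigr)\op[b]\Bigr)
 =\sum_\mu\int_{\la_\mu>E}\tr(P_\mu b)\,\ud z.
\end{equation*}
\end{lemma}
\begin{proof}
(i) Take $q=q_\infty$ in \eqref{eq:elliptic}. For small $\ve_0$ and $\hbar$,
each unit vector $\psi$ in the subspace satisfies
$\|\psi-\op[\chi]\psi\|\le\frac12$. The dimension is thus at most
$4\Tr(\op[\chi]^*\op[\chi])=O(\hbar^{-d})$.

(ii) Let $A=\op[a]$ with $a\in\sD$. By (C1) and (C2), the $k$-th moment of the
positive measure $\Delta\mapsto(2\pi\hbar)^d\Tr(A^*1_\Delta(\cH)A)$ on $\rz$
tends to $\int\tr(a^*H_0^ka)\,\ud z$. This is the $k$-th moment of
$\Delta\mapsto\sum_\mu\int_{\la_\mu\in\Delta}\tr(P_\mu aa^*)\,\ud z$. The latter
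measure has compact support, so the measures converge weakly. It has no atom at
$E$, so the claim follows for $b=aa^*$. By polarisation such symbols span
$\sD$.
\end{proof}

\section{Transport in the eigenspaces}
\label{sec:transport}

In this section $\nu$ is fixed, and we write $\la,P,k,\Om,L,\Phi^t$ without the
index. With the antihermitian matrix $K:=P\{P,H_0\}P$ we put
\begin{equation}
\label{eq:Htilde}
 \tilde H:=PH_1P-\tfrac{\ui}{2}K-\ui[P,\{\la,P\}],\qquad
 \nabla a:=\{\la,a\}+\ui[\tilde H,a].
\end{equation}
Differentiating $a=PaP$ and using $P(\partial P)P=0$ one finds
\begin{equation}
\label{eq:nabla}
 \nabla a=P\{\la,a\}P+\tfrac12[K,a]+\ui[PH_1P,a]\qquad\text{if } a=PaP.
\end{equation}
In particular, $\nabla(uP)=\{\la,u\}P$ for scalar $u$.

\begin{lemma}
\label{lem:commutator}
For $a=PaP\in\sD$ there exists $a_1\in\sD$ such that
\begin{equation*}
 \frac{\ui}{\hbar}\bigl[\cH,\op[a+\hbar a_1]\bigr]=\op[\nabla a]+\OS(\hbar).
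\end{equation*}
\end{lemma}
\begin{proof}
Since $[H_0,a]=0$, the left-hand side is $\op[c+\ui[H_0,a_1]]+\OS(\hbar)$, where
\begin{equation*}
 c=\tfrac12\bigl(\{H_0,a\}-\{a,H_0\}\bigr)+\ui[H_1,a].
\end{equation*}
The choice $a_1=\ui\sum_{\mu\ne\mu'}P_\mu cP_{\mu'}/(\la_\mu-\la_{\mu'})$ removes
the off-diagonal blocks of $c$. To compute a diagonal block let $Q=P_\mu$ and
$N=H_0-\la_\mu$, and let $\partial,\partial'$ be first derivatives. From
$QN=NQ=0$ we get $Q\,\partial N=-(\partial Q)N$ and
$(\partial N)Q=-N\,\partial Q$.

If $\mu\ne\nu$, the same relations hold with $a$ in place of $N$. Hence
$Q(\partial a)Q=0$ and
\begin{equation*}
 Q(\partial N)(\partial'a)Q=(\partial Q)Na(\partial'Q)
 =(\partial Q)aN(\partial'Q)=Q(\partial a)(\partial'N)Q,
\end{equation*}
so that $QcQ=0$. If $\mu=\nu$, we also have $Na=aN=0$, which gives
\begin{equation*}
 P(\partial N)(\partial'a)=(\partial P)(\partial'N)a,\qquad
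 (\partial a)(\partial'N)P=a(\partial N)(\partial'P).
\end{equation*}
The first identity yields $P\{N,a\}P=Ka$, and for $a=P$ it yields
$P\{N,P\}P=K$. The second one then yields $P\{a,N\}P=aK$. Thus $PcP$ equals
\eqref{eq:nabla}.
\end{proof}

On the invariant set $\{|\la-E|<\ve\}$ define unitary transport matrices by
$\dot d_\nu(z,t)=-\ui\tilde H(\Phi^tz)\,d_\nu(z,t)$ and $d_\nu(z,0)=1$. Then
\begin{equation*}
 (\Lambda^ta)(z):=d_\nu(z,t)^*\,a(\Phi^tz)\,d_\nu(z,t)
\end{equation*}
is a group of algebra automorphisms with generator $\nabla$. Since
$\nabla P=0$ we have $\Lambda^tP=P$, so $d_\nu(z,t)$ maps $\ran P(z)$ onto
$\ran P(\Phi^tz)$.

\begin{rem}
These are the transport matrices of \cite{BolGla02}. Their generator is defined
there, in equation (3.7), as
$PH_{\nu,1}P-\frac{\ui}{2}\la P\{P,P\}P-\ui[P,\{\la,P\}]$. Here $H_{\nu,1}$ is
the subprincipal symbol of $\cP_\nu\cH$, and
$\cP_\nu=\op[P+\hbar P'+\cdots]$ is a projector. By (C1),
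$H_{\nu,1}=P'H_0+PH_1-\frac{\ui}{2}\{P,H_0\}$, and $\cP_\nu^2=\cP_\nu$ forces
$PP'P=\frac{\ui}{2}P\{P,P\}P$. Substitution gives \eqref{eq:Htilde}. (In the
expanded formula at the end of their section~3 the term $K$ is printed with the
opposite sign. We follow their definition.)
\end{rem}

We next recall the classical system of \cite{BolGla02}. One chooses isometries
$V(z):\kz^k\to\ran P(z)$ and writes
\begin{equation*}
 V(\Phi^tz)^*\,d_\nu(z,t)\,V(z)=\rho\bigl(g(z,t)\bigr),
\end{equation*}
where $g$ is a cocycle in a compact connected Lie group $G$ and $\rho$ is a
unitary representation of $G$ on $\kz^k$. The condition (Irr$_\nu$) says that
$\rho$ is irreducible. In that case let $\cO$ be the coadjoint orbit through
the highest weight $\eta_0$, with its invariant measure $\ud\eta$. The
skew-product flow on $\Om\times\cO$ is
\begin{equation*}
 Y^t_\nu(z,\eta):=\bigl(\Phi^tz,\Ad^*_{g(z,t)}\eta\bigr).
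\end{equation*}

\begin{lemma}
\label{lem:ergodic}
Assume (Irr$_\nu$), and let $Y^t_\nu$ be ergodic with respect to
$\ud L\,\ud\eta$. Let $F=PFP$ be a bounded measurable matrix function on $\Om$
such that, for each $t$, $\Lambda^tF=F$ almost everywhere. Then $F$ is almost
everywhere equal to a constant multiple of $P$.
\end{lemma}
\begin{proof}
Let $v_0$ be a normalised highest weight vector. The stabiliser of $\eta_0$
preserves the line $\kz v_0$, so every $k\times k$ matrix $A$ has a covariant
symbol $Q_A(\Ad_g^*\eta_0):=\langle\rho(g)v_0,A\rho(g)v_0\rangle$. The function
$(z,\eta)\mapsto Q_{(V^*FV)(z)}(\eta)$ is invariant under $Y^t_\nu$, hence
almost everywhere constant. It is continuous in $\eta$, and $Q_1=1$. So it
suffices to recall why $A\mapsto Q_A$ is injective, that is, why the projectors
onto the vectors $\rho(g)v_0$ span all matrices.

Their span is stable under conjugation by $\rho(G)$, and hence under
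commutators with the complexified Lie algebra. A lowering operator $X$
satisfies $X^*v_0=0$, so $[X,vv_0^*]=(Xv)v_0^*$. The span thus contains
$vv_0^*$ for every $v$. It then contains all $v(\rho(g)v_0)^*$, and therefore
every matrix.
\end{proof}

\section{Limit measures of stationary states}
\label{sec:measures}

From now on $\{\psi_j\}$ is any orthonormal basis of the subspace in
Lemma~\ref{lem:Weyl}(i) with $\cH\psi_j=E_j\psi_j$. We call weights
$c_j=c_j(\hbar)\ge0$ \emph{admissible} along a sequence $\hbar\to0$ if
\begin{equation*}
 \sum_jc_j=O(1)\qquad\text{and}\qquad\sum_jc_j(E_j-E)^2\to0.
\end{equation*}

\begin{prop}
\label{prop:measures}
For admissible weights there are a subsequence and non-negative matrix valued
measures $W_\nu=P_\nu W_\nu P_\nu$ on $\Om_\nu$ such that
\begin{equation}
\label{eq:limit}
 \sum_jc_j\langle\psi_j,\op[b]\psi_j\rangle\to
 \sum_\nu\int_{\Om_\nu}\tr(b\,\ud W_\nu)
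\end{equation}
for all $\hbar$-independent $b\in\skl(1)$. For smooth $a=P_\nu aP_\nu$ the
integral $\int\tr(\Lambda^ta\,\ud W_\nu)$ is independent of $t$. In particular,
$\tr W_\nu$ is invariant under $\Phi^t_\nu$.
\end{prop}
\begin{proof}
Let $W$ be the measure that (C3) assigns to
$\Gamma_\hbar=\sum_jc_j\langle\psi_j,\cdot\,\rangle\psi_j$. By
\eqref{eq:elliptic} and the Cauchy-Schwarz inequality, the left-hand side of
\eqref{eq:limit} tends to zero if $b=q(H_0-E)$ with $q\in\skl(1/m)$. Taking
$q\in\sD$ gives $(H_0-E)W=0$. As $W$ is hermitian, it is therefore a sum of
measures $W_\nu$ of the stated form. Taking $q=bq_\infty$ shows that
$(1-\chi)b$ does not contribute, which extends \eqref{eq:limit} from $\sD$ to
$\skl(1)$.

Commutators with $\cH$ have expectation zero in each $\psi_j$. Hence
Lemma~\ref{lem:commutator} gives $\int\tr(\nabla a\,\ud W_\nu)=0$ for
$a=P_\nu aP_\nu\in\sD$. We may assume that $a$ is supported in
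$\{|\la_\nu-E|<\ve\}$ and apply this to $\Lambda^ta$, which proves the
invariance.
\end{proof}

We refer to the $W_\nu$ as \emph{limit measures}. Smaller weights have smaller
limit measures, because the difference of the weights is again admissible.

\section{A trace inequality and a limit formula in narrow windows}
\label{sec:trace}

Let $w(s):=(1+s^2)^{-1}$, and note that
\begin{equation}
\label{eq:w}
 \tfrac13w(s)\le w(s+t)\le3w(s)\qquad\text{for }|t|\le1.
\end{equation}
Given a probability density $\theta$ on $\rz$ that is bounded by a multiple of
$w$, we set
\begin{equation*}
 \Theta(s):=\int_{-\infty}^s\theta(t)\,\ud t,\qquad
 f(s):=\Theta(s+1)-\Theta(s).
\end{equation*}
Then $0\le f\le C_\theta w$. Here and below $C_\theta$ denotes constants that
depend on $\theta$ alone. An exact raising operator, $[S,U]=U$, satisfies
$\Theta(S)U=U\Theta(S+1)$. The next lemma controls the deviation from this
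case.

\begin{lemma}
\label{lem:trace}
Let $S$ be selfadjoint. Let $U$ and $R$ be Hilbert-Schmidt operators such that
$U$ preserves the domain of $S$ and $[S,U]=U+R$. Then, for $0<\gamma\le1$,
\begin{equation*}
 \bigl|\Tr\bigl(\Theta(S)[U,U^*]\bigr)-\Tr\bigl(f(S)U^*U\bigr)\bigr|
 \le C_\theta\Tr\bigl(w(S)(\gamma\,U^*U+\gamma^{-1}R^*R)\bigr).
\end{equation*}
\end{lemma}
\begin{proof}
We have $|\Theta(y+r)-\Theta(y)|\le C_\theta(|r|+r^2)w(y)$. Indeed, if
$r^2w(y)\le\frac14$, then $w\le4w(y)$ between $y$ and $y+r$. Otherwise the
left-hand side is at most $1\le4r^2w(y)$. Replacing $y$ by $y+1$ and using
\eqref{eq:w} we obtain
\begin{equation}
\label{eq:scalar}
 |\Theta(x)-\Theta(y)-f(y)|\le
 C_\theta\bigl(\gamma+\gamma^{-1}(x-y-1)^2\bigr)w(y).
\end{equation}
By the spectral theorem we may assume that $S$ is multiplication by a function
$s$ on an $L^2$ space. Then $U$ has a square integrable kernel $U(p,p')$, and
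$R$ has the kernel $(s(p)-s(p')-1)U(p,p')$. Now put $x=s(p)$ and $y=s(p')$ in
\eqref{eq:scalar} and integrate against $|U(p,p')|^2$.
\end{proof}

Fix $\omega>0$. Let $I:=[E-\hbar\omega,E+\hbar\omega]$, let $N_I$ be the number
of $j$ with $E_j\in I$, and put $n_\hbar:=\hbar(2\pi\hbar)^{-d}$.

\begin{prop}
\label{prop:Szego}
One has $N_I=O(n_\hbar)$, so that the weights $c_j=1_I(E_j)/n_\hbar$ are
admissible. Their limit measures satisfy
\begin{itemize}
\item[(i)] $\tr W_\nu\le CL_\nu$;
\item[(ii)] $\tr W_\nu=2\omega k_\nu L_\nu$, provided that (H6$_\nu$) holds.
\end{itemize}
\end{prop}
\begin{proof}
Put $s_j:=(E_j-E)/\hbar$. Since no bound on $N_I$ of the right order is known
yet, we normalise by
\begin{equation*}
 Z:=n_\hbar+\sum_jw(s_j).
\end{equation*}
If $0\le\varphi\le Cw$ and $\tau>0$, the weights $\varphi(s_j/\tau)/Z$ are
admissible. Indeed, $\varphi(s_j/\tau)(E_j-E)^2=O(\hbar^2)$, there are
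$O(\hbar^{-d})$ terms, and $Z\ge n_\hbar$. Denote the traces of their limit
measures by $\sigma_\nu[\varphi,\tau]$. We shall use only rational $\tau$ and
countably many $\varphi$. Any sequence $\hbar\to0$ thus has a subsequence along
which all these limits exist and $n_\hbar/Z\to\kappa\in[0,1]$.

We drop the index $\nu$ and let $\Om^T$ be the set of points of $\Om$ that have
no period in $(0,T]$. The proposition will follow from the inequality of
measures
\begin{equation}
\label{eq:key}
 \bigl|\sigma[f,\tau]-\kappa\tau kL\bigr|\le
 \frac{C_\theta}{\tau T}\,\sigma[w,\tau]
 \qquad\text{on }\Om^T,\quad\text{if }\tau T\ge1.
\end{equation}

\emph{Proof of \eqref{eq:key}.} Each point of $\Om^T$ lies on a small
transversal $\Sigma\subset\Om$ for which $(t,y)\mapsto\Phi^ty$ embeds
$(-\frac T2,\frac T2)\times\Sigma$ as an open tube in $\Om$. Fix once and for
all a real $\beta\in C_0^\infty(-\frac12,\frac12)$ with $\int\beta^2=1$. For
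real $\zeta\in C_0^\infty(\Sigma)$ define
\begin{equation*}
 u(\Phi^ty):=\zeta(y)\,\beta(t/T)\,\ue^{\ui\tau t},
\end{equation*}
set $u=0$ on the rest of $\Om$, and extend $u$ to a function in
$C_0^\infty(\TRd)$. We apply Lemma~\ref{lem:trace} with
\begin{equation*}
 S=\frac{\cH-E}{\tau\hbar},\qquad U=\op[uP+\hbar a_1],\qquad
 \gamma=\frac{1}{\tau T},
\end{equation*}
where $a_1$ is given by Lemma~\ref{lem:commutator}. That lemma shows that
$R=\op[rP]+\OS(\hbar)$ with $r=(\ui\tau)^{-1}\{\la,u\}-u$. On $\Om$ we have
$|r|=\gamma|\zeta(y)\beta'(t/T)|$.

By (C1), $[U,U^*]=\hbar\op[b]+\OS(\hbar^2)$ with
\begin{equation*}
 b=\tfrac{1}{2\ui}\bigl(\{uP,\bar uP\}-\{\bar uP,uP\}\bigr)
   +\bar u[a_1,P]+u[P,a_1^*].
\end{equation*}
The two terms $|u|^2\{P,P\}$ cancel. The terms with one derivative of $P$ and
the two commutators have vanishing diagonal blocks. Hence
$\tr(P_\mu b)=-\ui\delta_{\mu\nu}k\{u,\bar u\}$. Lemma~\ref{lem:Weyl}(ii) and
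an integration by parts now give
\begin{equation*}
 \frac1Z\Tr\bigl(\Theta(S)[U,U^*]\bigr)\to
 -\ui\kappa k\int_{\la>E}\{u,\bar u\}\,\ud z
 =-\ui\kappa k\int_\Om\bar u\{\la,u\}\,\ud L
 =\kappa\tau k\int_\Om|u|^2\,\ud L,
\end{equation*}
where the last step uses $\int\beta\beta'=0$. In the other traces of
Lemma~\ref{lem:trace}, the spectrum of $\cH$ outside $[E-\ve_0,E+\ve_0]$
contributes $O(\hbar^{2-d})=o(Z)$, because there $f(S)$ and $w(S)$ are
$O(\hbar^2)$. So \eqref{eq:limit} applies to them, and in the limit we obtain
\begin{equation*}
 \Bigl|\int\zeta(y)^2\beta(t/T)^2\,
 \ud\bigl(\sigma[f,\tau]-\kappa\tau kL\bigr)\Bigr|
 \le C_\theta\gamma\int\zeta(y)^2\,(\beta^2+\beta'^2)(t/T)\,\ud\sigma[w,\tau].
\end{equation*}
The three measures are flow invariant, so in the tube each is the product of
$\ud t$ and a measure on $\Sigma$. The $t$-integrals equal $T$ on the left and
$T(1+\int\beta'^2)$ on the right. As $\zeta$ is arbitrary, \eqref{eq:key} holds
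in the tube. Countably many tubes cover $\Om^T$.

\emph{Short tubes.} Since $\Om$ is compact and the flow has no fixed points,
$\Om^{T_0}=\Om$ for some $T_0>0$. Take $\theta=w/\pi$, so that $f\ge w/(3\pi)$
by \eqref{eq:w}. For $T=T_0$ and a large $\tau_0\ge1$, the right-hand side of
\eqref{eq:key} is at most $\sigma[w,\tau_0]/(6\pi)$ and can be absorbed. Thus,
for every $\nu$,
\begin{equation}
\label{eq:upper}
 \sigma_\nu[w,\tau_0]\le6\pi\kappa\tau_0k_\nu L_\nu.
\end{equation}
Since $w(s)\le w(s/\tau_0)$, the choice $b=1$ in \eqref{eq:limit} yields
\begin{equation*}
 1-\kappa=\lim\frac1Z\sum_jw(s_j)\le\sum_\nu\sigma_\nu[w,\tau_0](\Om_\nu)
 \le C\kappa.
\end{equation*}
Hence $\kappa>0$. The initial sequence was arbitrary, so $Z=O(n_\hbar)$ and
$N_I=O(n_\hbar)$. The function $1_{[-\omega,\omega]}(s)$ and all functions
$\varphi(s/\tau)$ are bounded by multiples of $w(s/\tau_0)$. Therefore
\eqref{eq:upper} proves (i), and it shows that every $\sigma[\varphi,\tau]$ is
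absolutely continuous with respect to $L$.

\emph{Long tubes.} Letting $T\to\infty$ in \eqref{eq:key} gives
$\sigma[f,\tau]=\kappa\tau kL$ on the set of non-periodic points. Under
(H6$_\nu$) absolute continuity extends this equality to all of $\Om$. Take
rationals $0<\tau_-<2\omega<\tau_+$, and let $\theta$ be the uniform density on
$[\frac12-\frac1p,\frac12+\frac1p]$. For a large integer $p$,
\begin{equation*}
 f(s/\tau_-)\le1_{[-\omega,\omega]}(s)\le f(s/\tau_+).
\end{equation*}
After division by $\kappa$ we find $\tau_-kL\le\tr W_\nu\le\tau_+kL$, and (ii)
follows.
\end{proof}

\section{Quantum ergodicity}
\label{sec:QE}

Fix $\nu$ with $\Om_\nu\ne\emptyset$. Let $\cP_\nu$ be any family of operators
with $\|\cP_\nu-\op[P_\nu]\|\to0$. This includes the semiclassical projectors
of \cite{BolGla02}, whose principal symbol is $P_\nu$ by definition. We put
\begin{equation*}
 \phi_{j,\nu}:=\frac{\cP_\nu\psi_j}{\|\cP_\nu\psi_j\|},\qquad
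 J_\delta:=\bigl\{j;\ E_j\in I,\ \|\cP_\nu\psi_j\|^2\ge\delta\bigr\},\qquad
 \delta_\nu:=\frac{k_\nu\vol\Om_\nu}{\sum_\mu k_\mu\vol\Om_\mu}.
\end{equation*}
For $\cB=\op[B]$, where $B\in\scl(1)$ has principal part $B_0$, the classical
mean is
\begin{equation*}
 \mathrm M_\nu(B_0):=\frac{1}{k_\nu\vol\Om_\nu}
 \int_{\Om_\nu}\tr(P_\nu B_0P_\nu)\,\ud L_\nu.
\end{equation*}
In \cite{BolGla02} this number is written as the mean
$\mathrm M_{E,\nu,\la}(b_{0,\nu})$ of the Stratonovich-Weyl symbol of $V^*B_0V$
over $\Om_\nu\times\cO$. The two agree, because that symbol is normalised so
that its mean over $\cO$ is the trace divided by $k_\nu$.

\begin{theorem}
\label{thm:QE}
Assume (H0)--(H5) and (Irr$_\nu$), and let $Y^t_\nu$ be ergodic on
$\Om_\nu\times\cO$.
\begin{itemize}
\item[(a)] For every $B\in\scl(1)$,
\begin{equation*}
 \sum_{E_j\in I}\Bigl|\langle\cP_\nu\psi_j,\cB\cP_\nu\psi_j\rangle
 -\mathrm M_\nu(B_0)\|\cP_\nu\psi_j\|^2\Bigr|=o(\hbar^{1-d}).
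\end{equation*}
\item[(b)] Let (H6$_\mu$) hold for $\mu\ne\nu$, and fix
$\delta\in(0,\delta_\nu)$. Then there are subsets $J'\subset J_\delta$,
independent of $\cB$ and of density one, i.e.\
$\#(J_\delta\setminus J')=o(\#J_\delta)$, such that for every $B\in\scl(1)$
\begin{equation*}
 \lim_{\hbar\to0}\langle\phi_{j,\nu},\cB\phi_{j,\nu}\rangle=\mathrm M_\nu(B_0)
 \qquad\text{uniformly in } j\in J'.
\end{equation*}
\end{itemize}
\end{theorem}
\begin{proof}
(a) Denote the expression inside the modulus by $q_j(B)$. By (C1) and (C2),
\begin{equation*}
 q_j(B)=\bigl\langle\psi_j,
 \op[P_\nu(B_0-\mathrm M_\nu(B_0))P_\nu]\psi_j\bigr\rangle+o(1)
\end{equation*}
uniformly in $j$. By linearity we may take $B$ hermitian, so that $q_j(B)$ is
real. Give the weight $1/n_\hbar$ to the indices with $E_j\in I$ and
$q_j(B)>0$, and the weight zero to all others. By
Proposition~\ref{prop:Szego}(i), any limit measure of these weights has the form
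$W_\nu=FL_\nu$ with a bounded $F=P_\nu FP_\nu$. By
Proposition~\ref{prop:measures} and the invariance of $L_\nu$ we have
$\Lambda^tF=F$. So Lemma~\ref{lem:ergodic} gives $F=cP_\nu$, and along the
subsequence
\begin{equation*}
 \frac{1}{n_\hbar}\sum_{E_j\in I}\max\bigl(q_j(B),0\bigr)\to
 c\int_{\Om_\nu}\tr\bigl(P_\nu(B_0-\mathrm M_\nu(B_0))P_\nu\bigr)\,\ud L_\nu=0.
\end{equation*}
Every sequence $\hbar\to0$ has such a subsequence. The same argument applies to
$-B$, and (a) follows.

(b) If $d=1$, the sum in (a) is $o(1)$ and we can take $J'=J_\delta$. Let
$d\ge2$. The flow $\Phi^t_\nu$ is a factor of $Y^t_\nu$ and thus ergodic. Almost
all of its orbits are therefore dense in $\Om_\nu$, hence not closed, and
(H6$_\nu$) holds as well. Proposition~\ref{prop:Szego}(ii), with $b=1$ and
$b=P_\nu$ in \eqref{eq:limit}, now gives
\begin{equation}
\label{eq:count}
 \frac{N_I}{n_\hbar}\to2\omega\sum_\mu k_\mu\vol\Om_\mu,\qquad
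 \frac{1}{n_\hbar}\sum_{E_j\in I}\|\cP_\nu\psi_j\|^2\to
 2\omega k_\nu\vol\Om_\nu.
\end{equation}
The last sum is at most $\|\cP_\nu\|^2\,\#J_\delta+\delta N_I$. Since
$\delta<\delta_\nu$, we conclude that $\liminf\#J_\delta/n_\hbar>0$.

Choose $b_1,b_2,\ldots\in\sD$ whose restrictions are dense in the continuous
matrix functions on $\Om_\nu$, and put $e_j:=\sum_r2^{-r}\min(1,|q_j(b_r)|)$. By
(a) and $N_I=O(n_\hbar)$,
\begin{equation*}
 \epsilon_\hbar:=\frac{1}{n_\hbar}\sum_{E_j\in I}e_j\to0.
\end{equation*}
The set $J':=\{j\in J_\delta;\ e_j\le\sqrt{\epsilon_\hbar}\}$ omits at most
$\sqrt{\epsilon_\hbar}\,n_\hbar$ indices of $J_\delta$, so it has density one.
Finally, take any sequence $\hbar\to0$ and any $j=j(\hbar)\in J'$. The single
weight $c_j=\|\cP_\nu\psi_j\|^{-2}\le1/\delta$ is admissible. By
\eqref{eq:limit} with $b=P_\nu B_0P_\nu$, along a subsequence
$\langle\phi_{j,\nu},\cB\phi_{j,\nu}\rangle\to\int\tr(B_0\,\ud W_\nu)$ for all
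$B$. As $e_j\to0$, this limit equals $\mathrm M_\nu(B_0)$ for $B_0=b_r$, and by
density it does so for all $B_0$.
\end{proof}

Part (b) is Theorem~6.1 of \cite{BolGla02}, without the growth condition on $H$.

\begin{rem}
The conditions (H6$_\mu$), $\mu\ne\nu$, are used only for the first limit in
\eqref{eq:count}, which fixes the threshold $\delta_\nu$. They are void if the
other level surfaces are empty, and for $d\ge2$ they are automatic if all the
classical systems are ergodic. Without them one still has $N_I=O(n_\hbar)$, so
that (b) remains true for all sufficiently small $\delta>0$.
\end{rem}

\section*{Appendix}
\appendix
\section{An example with a periodic second flow}

We show that (H6$_\mu$) cannot be omitted from Theorem~\ref{thm:QE}(b). The
example uses the conjugation method of Anosov and Katok \cite{AnoKat70,Kat73},
and it relies on three published results that were not needed above.
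\begin{itemize}
\item Let $F_t$ be a smooth real scalar Hamiltonian with support in a fixed
 compact set. Let $\phi$ be its time-one map and $\cV$ the time-one propagator
 of $\op[F_t]$. For $b\in\scl(m)$, the operator $\cV^*\op[b]\cV$ has a symbol
 in $\scl(m)$ with principal part $b_0\circ\phi$ \cite[chapter~11]{Zwo12}.
\item Under (H1) and (H2), and for $g\in C_0^\infty(\rz)$, the operator
 $g(\cH)$ has a symbol in $\scl(1)$ with principal part $g(H_0)$
 \cite[chapter~8]{DimSjo99}.
\item Every measure preserving map of a rectangle, invertible or not, is an
 $L^2$ limit of time-one maps of smooth time-dependent divergence free vector
 fields with compact support in the interior \cite{BreGan03}. Such fields have
 compactly supported Hamiltonians.
\end{itemize}

\begin{prop}
There is a Hamiltonian with $d=n=2$, $k_1=k_2=1$ and $H\in\scl(1)$ that
satisfies (H0)--(H5) at $E=1$ and has the following properties. The flow
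$\Phi_1^t$ is ergodic on $\Om_1$, and $\delta_1\ge\frac23$. For $\nu=1$,
$\omega=\frac18$ and $\delta=\frac35$ there are a sequence $\hbar\to0$ and
orthonormal eigenvectors for which $J_\delta$ consists of one index $j$, and
$\phi_{j,1}$ concentrates on a circle.
\end{prop}

Here $\cO$ is a point and all derivatives of $H$ are bounded. So every
hypothesis listed in the statement of \cite[Theorem~6.1]{BolGla02} is met.

\begin{proof}
Let $I_i=(x_i^2+\xi_i^2)/2$, with conjugate angles $\vartheta_i$. The operators
$\cN_i=\op[I_i]-\hbar/2$ have joint eigenvectors $e_{n_1,n_2}$ with eigenvalues
$\hbar n_i$. Put $h_\alpha=I_1+\alpha I_2$ and
$\hat h_\alpha=\cN_1+\alpha\cN_2$. In this proof $L^1$ norms on level surfaces
refer to the normalised Liouville measure.

\emph{Spreading the tori.} Let $\alpha=p/q>0$ be in lowest terms, and let
finitely many continuous functions $a$ be given. We claim that there is an
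$F_t$, compactly supported in $\{I_1I_2\ne0\}$ and Poisson commuting with
$h_\alpha$, such that the average of each $a\circ\phi$ over
$(\vartheta_1,\vartheta_2)$ is as close as we wish to the Liouville mean of $a$
in $L^1(\{h_\alpha=1\})$.

The orbits in $\{h_\alpha=1,\ I_1I_2\ne0\}$ are labelled by $I_2$ and
$\vartheta=q\vartheta_2-p\vartheta_1\bmod2\pi$, that is, by points of the
rectangle $[0,1/\alpha]\times[0,2\pi]$. The Liouville measure and the Poisson
bracket descend to constant multiples of the standard ones. Let $\bar a$ be the
orbit average of $a$; it is bounded, and continuous in the interior of the
rectangle. Take a measure preserving map $\sigma$ of the rectangle that depends
on $\vartheta$ alone, for instance a Peano curve. The $\vartheta$-average of
$\bar a\circ\sigma$ is exactly the mean of $a$. Approximate $\sigma$ by a
time-one map, regard its Hamiltonian as a function of $(I_2,\vartheta)$ on phase
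space, and multiply it by a cut-off in $h_\alpha$ supported close to $1$. This
proves the claim.

\emph{An ergodic operator with known spectrum.} Fix a dense sequence
$a_1,a_2,\dots$ in the continuous functions on $\rz^4$ that vanish at infinity.
Fix also a small neighbourhood of $h_1$ in $\skl(1+|z|^2)$. A function in it has
property (E$_k$) if, for some $T$, the time averages over $[0,T]$ of
$a_1,\dots,a_k$ along its flow differ from their Liouville means by less than
$1/k$ in $L^1$ of its level surface at energy $1$. This is an open condition.
By the ergodic theorem, all the (E$_k$) together imply ergodicity.

We construct fractions $\alpha_k=p_k/q_k\in(1,2)$ in lowest terms, with $q_k$
increasing and divisible by $8$. Start with $\alpha_1$ close to $1$,
$\chi_1=\mathrm{id}$ and $\cW_1=1$. At step $k$ apply the claim to $\alpha_k$
and the functions $a_r\circ\chi_k$, $r\le k$, with accuracy better than $1/k$.
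This gives $\phi_k$ and $\cV_k$, and $\cV_k$ commutes with $\hat h_{\alpha_k}$
because $h_{\alpha_k}$ is quadratic. Set $\chi_{k+1}=\chi_k\circ\phi_k$ and
$\cW_{k+1}=\cW_k\cV_k$. The operators $\cK_k:=\cW_k\hat h_{\alpha_k}\cW_k^*$
have principal symbols $h_{\alpha_k}\circ\chi_k^{-1}$, and
\begin{equation*}
 \cK_{k+1}-\cK_k=(\alpha_{k+1}-\alpha_k)\,\cW_{k+1}\cN_2\cW_{k+1}^*.
\end{equation*}
The estimate for the angle averages persists for $\alpha$ near $\alpha_k$, and
for irrational $\alpha$ time averages converge to angle averages. Hence
$h_\alpha\circ\chi_{k+1}^{-1}$ has property (E$_k$) for all $\alpha$ in an open
set that accumulates at $\alpha_k$. We choose $\alpha_{k+1}$ in this set, so
close to $\alpha_k$ and with so large a denominator that:
\begin{itemize}
\item[(1)] the first $k$ seminorms of the symbol of $\cK_{k+1}-\cK_k$ in the
 Fr\'echet space $\scl(1+|z|^2)$ are at most $q_k^{-k}$;
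\item[(2)] the principal symbol of $\cK_{k+1}$ stays in the interior of closed
 sets, fixed at the earlier steps, which lie in the given neighbourhood of
 $h_1$ and on which (E$_1$),\,\dots,\,(E$_{k-1}$) hold;
\item[(3)] $\|\cW_{k+1}e_{q,0}-e_{q,0}\|\le1/k$ for $q=q_{k+1}$ and
 $\hbar=1/q$.
\end{itemize}
Condition (3) holds for large $q$ by Duhamel's formula. Indeed, $e_{q,0}$ is
microlocalised up to $O(\hbar^\infty)$ on the circle $\{I_1=1,\ I_2=0\}$, near
which the Hamiltonians $F_t$ used so far vanish.

By (1) and (2) the $\cK_k$ converge to an operator $\cK$ whose principal symbol
$h$ is close to $h_1$ and is ergodic on $\{h=1\}$. We redefine $\cK$ to be
$\cK_k$ at $\hbar=1/q_k$. By (1) this changes the symbol only by
$O(\hbar^\infty)$.

\emph{The matrix Hamiltonian.} Take a real $g\in3+C_0^\infty(\rz)$ with
$g(s)=s$ on $[-1,2]$ and $g\ge2$ on $[2,\infty)$, and let
\begin{equation*}
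 \cH=g(\cK)\oplus
 \Bigl(g\bigl(\hat h_1+\tfrac{\hbar}{2}(\cN_1-\cN_2)\bigr)+\tfrac34\Bigr),
 \qquad\cP_1=1\oplus0.
\end{equation*}
Then $\la_1=g(h)$ and $\la_2=g(h_1)+\frac34$. Since $h$ is close to $h_1$, we
have $\la_2-\la_1\ge\frac12$, and (H0)--(H5) hold. Moreover,
$\vol\Om_1=\lim4\pi^2/\alpha_k\ge2\pi^2$ and $\vol\Om_2=\pi^2$, so that
$\delta_1\ge\frac23$.

Let $\hbar=1/q$ with $q=q_k$. The eigenvalues $\hbar(n_1+\alpha_kn_2)$ of the
first block in $I$ belong to $1+\hbar^2\gz$. They are simple, because such an
eigenvalue determines $n_2$ modulo $q$ and forces $n_2<q$. Every point of
$I\cap(1+\hbar^2\gz)$ is also an eigenvalue of the second block, as one sees by
taking $n_1+n_2=q/4$.

For each eigenvalue of the first block in $I\setminus\{1\}$ we choose the two
eigenvectors $(\psi\oplus\pm\psi')/\sqrt2$, where $\psi$ and $\psi'$ are
normalised eigenvectors of the two blocks. For the eigenvalue $1$ we keep
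$\cW_ke_{q,0}\oplus0$, and we complete the basis within the second block. All
squared norms $\|\cP_1\psi_j\|^2$ in the window are then $0$ or $\frac12$,
except for that of $\cW_ke_{q,0}\oplus0$, which is $1$. By (3) this vector
concentrates on a circle.
\end{proof}

\end{document}
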